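\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\one}{\mathbf 1}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title[A Wiener--L\'evy theorem for Schur multipliers]
{A Wiener--L\'evy theorem for Calder\'on--Zygmund Schur multipliers
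---\\ {\small operator Lipschitz inverses and changes of variables in
two-weight inequalities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B20, 47A55; Secondary 46J10, 47B47, 47B49}
\keywords{Schur multipliers, Wiener's lemma, operator Lipschitz functions,
Fuglede sets, fractional Riesz transforms, two-weight inequalities}

\begin{document}
\raggedbottom

\begin{abstract}
Let $m$ satisfy the H\"ormander--Mikhlin estimates on $\R^n\times\R^n$,
and let $S\subset\R^n$ be an arbitrary set. Suppose that the restriction
of $m$ to $S\times S$ is a Schur multiplier of the bounded operators on
$\ell^2(S)$. We prove that its spectrum is the closure of its range.
Thus $1/m$ is a Schur multiplier whenever it is bounded, and
real-analytic functions operate on such multipliers. The theorem holds
on every doubling metric space.

It follows that the inverse of a biLipschitz operator Lipschitz function
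on the line is operator Lipschitz. The same holds for commutator
Lipschitz functions on any closed planar set, and a Lipschitz graph is a
Fuglede set if and only if it is the graph of an operator Lipschitz
function. We also find the exact regularity needed to straighten a curve
in two-weight inequalities. A biLipschitz parametrization preserves the
norms of the fractional Riesz transforms, for matrix weights of all
sizes, if and only if it is operator Lipschitz. For $n\geq2$, the only
biLipschitz maps of the whole of $\R^n$ which preserve even the scalar
two-weight norms are the similarities.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

For $s>0$, put $K_s(z)=z/|z|^{s+1}$. On $\R^n$, with $s=n-\alpha$, this
is the kernel of the $\alpha$-fractional Riesz vector. For $n=s=1$ it is
the Hilbert kernel. Given locally finite positive measures $\sigma$ and
$\omega$, one wants to know when the associated operator is bounded from
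$L^2(\sigma)$ to $L^2(\omega)$. For the Hilbert transform, Muckenhoupt
and testing conditions give the answer. This is due to Lacey, Sawyer,
Shen and Uriarte-Tuero \cite{LSSU} and Lacey \cite{Lacey}, and to
Hyt\"onen \cite{Hytonen} in the presence of common atoms.

Sawyer, Shen and Uriarte-Tuero \cite{SSU} obtained such a theorem for the
Riesz vector when one measure lives on a $C^{1,\delta}$ curve. Li, Shen,
Sawyer and Wick \cite{LSSW} reached $C^{1,\mathrm{Dini}}$ curves. Both
proofs flatten the curve, and the Dini hypothesis in \cite{LSSW} is what
allows the kernels before and after flattening to be compared. A
comparison of this kind needs some hypothesis, because two-weight
inequalities are not stable under biLipschitz maps; see \cite{LSU,ALSU}.

This paper begins with the question of what the right hypothesis is. Let
$\gamma$ be a biLipschitz parametrization of a curve. Then
\begin{equation}\label{eq:ratio}
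 K_s(\gamma(x)-\gamma(y))=\frac{L(x,y)}{|L(x,y)|^{s+1}}\,K_s(x-y),
 \qquad L(x,y)=\frac{\gamma(x)-\gamma(y)}{x-y}.
\end{equation}
A function on $S\times S$ is a \emph{Schur multiplier} if entrywise
multiplication by it preserves the bounded operators on $\ell^2(S)$.
These functions form a commutative Banach algebra $\fM(S)$. The
divided difference $L$ belongs to it exactly when $\gamma$ is operator
Lipschitz \cite{AP}. To use \eqref{eq:ratio}, however, one has to take
roots and to divide in $\fM(S)$.

In general this is impossible. The Toeplitz Schur multipliers on
$\mathbb Z$ are the Fourier--Stieltjes transforms
\cite[Chapter~6]{Pisier}. By the phenomenon of Wiener and Pitt
\cite{WP}, such a transform can be bounded away from zero without being
invertible. Shulman, Todorov and Turowska \cite[Proposition~6.6]{STT}
gave a divided difference which is a Schur multiplier and is nonzero
almost everywhere, but whose reciprocal is not even a local multiplier.
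On the Schatten classes $S_p$, $1<p<\infty$, the difficulty does not
arise. There, Conde-Alonso, Gonz\'alez-P\'erez, Parcet and Tablate
\cite{CGPT} proved that every symbol with
\begin{equation}\label{eq:HMS}
 |\partial_x^\beta m(x,y)|+|\partial_y^\beta m(x,y)|
 \leq C|x-y|^{-|\beta|},\qquad |\beta|\leq[n/2]+1,
\end{equation}
is a multiplier. For the operator norm this is false, as
$\operatorname{sgn}(x-y)$ shows. We prove that \eqref{eq:HMS}
nevertheless rules out the Wiener--Pitt phenomenon, on every subset of
$\R^n$.

We work in a metric space $S$. The distance is written $|x-y|$, and balls
are closed. We call $S$ \emph{$D$-doubling} if, for $R\geq r>0$, every
$r$-separated subset of a ball of radius $R$ has at most $(2R/r)^D$
points. This property passes to subsets.

\begin{definition}\label{def:standard}
Let $A>0$ and $0<\delta\leq1$. A bounded function $m$ on $S\times S$ is
an \emph{$(A,\delta)$-standard symbol} if the following holds for $m$ and
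for its transpose. For every ball $B(w,r)$ there are vectors in a Hilbert
space such that
\[
 m(x,y)=\langle u_x,v_y\rangle
 \qquad\text{for }|x-w|\leq r,\quad |y-w|\geq2r,
\]
and
\[
 \|u_x\|\leq1,\qquad \|u_x-u_{x'}\|\leq(|x-x'|/r)^\delta,\qquad
 \|v_y\|\leq A.
\]
\end{definition}

A bounded function which satisfies \eqref{eq:HMS} off the diagonal is a
standard symbol on every subset of $\R^n$; see Lemma~\ref{lem:algebra}.

\begin{theorem}\label{thm:main}
Let $S$ be a $D$-doubling metric space. Let $m,m_1,\ldots,m_k\in\fM(S)$
be $(A,\delta)$-standard symbols.
\begin{enumerate}
\item We have $\lim_{p\to\infty}\|m^p\|_{\fM}^{1/p}=\sup|m|$.
\item If $|m|\geq c>0$, then $1/m\in\fM(S)$. Its norm is bounded in terms
of $D$, $A$, $\delta$, $c$ and $\|m\|_\fM$.
\item If $\Phi$ is real-analytic near the closure of the range of
$(m_1,\ldots,m_k)$ in $\C^k$, then $\Phi(m_1,\ldots,m_k)\in\fM(S)$.
\end{enumerate}
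\end{theorem}

Neither hypothesis can be omitted. The Wiener--Pitt example lives on the
doubling space $\mathbb Z$. It becomes a standard symbol if all nonzero
distances are declared to be $1$, and then the space is not doubling.

Our first application is to perturbation theory. Let $F\subset\C$ be
closed. A continuous function $f$ on $F$ is \emph{commutator Lipschitz}
if
\[
 \|f(N)T-Tf(N)\|\leq C\|NT-TN\|
\]
for all bounded $T$ and all bounded normal $N$ with spectrum in $F$. For
$F\subset\R$, this is equivalent to being \emph{operator Lipschitz}:
$\|f(H_1)-f(H_2)\|\leq C\|H_1-H_2\|$ for self-adjoint $H_1,H_2$ with
spectra in $F$. We refer to the survey of Aleksandrov and Peller
\cite{AP} for these classes.

\begin{theorem}\label{thm:inverse}
Let $f$ be commutator Lipschitz on a closed set $F\subset\C$, and suppose
that $|f(x)-f(y)|\geq c|x-y|$ with $c>0$. Then $f^{-1}$ is commutator
Lipschitz on $f(F)$, with a constant depending only on $c$ and the
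constant of $f$. In particular, if $f:\R\to\R$ is operator Lipschitz and
$f'\geq c$, then
\[
 \|H_1-H_2\|\leq C\|f(H_1)-f(H_2)\|
\]
for all bounded self-adjoint operators $H_1,H_2$.
\end{theorem}

As far as we know, this is new even for $F=\R$. A Neumann series proves
it when $f$ is close to a linear function in the operator Lipschitz
seminorm. The general case cannot be reduced to that one by passing to
short intervals, since $f'$ need not be continuous.

Following Kissin and Shulman \cite{KS}, a closed set is a \emph{Fuglede
set} if $\bar z$ is commutator Lipschitz on it. These are the spectra for
which Fuglede's theorem holds in the form $\|[N^*,T]\|\leq C\|[N,T]\|$.

\begin{corollary}\label{cor:Fuglede}
Let $\psi$ be a real Lipschitz function on a closed set $F\subset\R$. Its
graph is a Fuglede set if and only if $\psi$ is operator Lipschitz on
$F$. The image of any Fuglede set under a biLipschitz commutator
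Lipschitz map, and in particular under an invertible real-affine map, is
a Fuglede set.
\end{corollary}

We return to two weights. Regard $K_s$, on $\C^k$, as a column of $k$
scalar kernels. A \emph{matrix weight} is a pair $\Sigma=(\sigma,V)$,
where $\sigma$ is a locally finite positive Borel measure and $V$ is a
locally square integrable $d\times d$ matrix function. Fix a smooth
compactly supported radial function $\chi$ which equals $1$ near $0$, and
put $\tau_{\varepsilon,R}(z)=\chi(z/R)-\chi(z/\varepsilon)$. For
$\Omega=(\omega,U)$, let $\fN_s(\Sigma,\Omega)$ be the supremum over
$0<\varepsilon<R$ of the norm of the kernel
\[
 \tau_{\varepsilon,R}(x-y)K_s(x-y)\,U(x)V(y)
\]
from $L^2(\sigma;\C^d)$ to $L^2(\omega;\C^d)^k$. If $d=1$, $U=V=1$ and
the measures live on $\R^n\subset\C^n$, this is the usual two-weight norm
$\fN_s(\sigma,\omega)$ of the Riesz vector. Common atoms are allowed.
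We write $f_\#\Sigma=(f_\#\sigma,V\circ f^{-1})$.

\begin{theorem}\label{thm:change}
Let $F\subset\C$ be closed, and let $f:F\to\C^k$ be a biLipschitz
embedding. The following are equivalent.
\begin{enumerate}
\item The components of $f$ are commutator Lipschitz.
\item For some $s>0$, we have
$\fN_s(f_\#\Sigma,f_\#\Omega)\leq C\,\fN_s(\Sigma,\Omega)$ for all matrix
weights on $F$, with $C$ independent of $d$.
\item For every $s>0$, we have
$\fN_s(f_\#\Sigma,f_\#\Omega)\approx\fN_s(\Sigma,\Omega)$ for all matrix
weights on $F$, with constants independent of $d$.
\end{enumerate}
\end{theorem}

Take $F$ to be an interval and $f$ to be a curve in $\R^n$. On a compact
interval, $C^{1,\mathrm{Dini}}$ functions are operator Lipschitz by
Peller's $B^1_{\infty,1}$ criterion. So is $x^2\sin(1/x)$; see \cite{AP}
for both facts. Thus the theorem covers the arcs in \cite{LSSW} and also
curves with a discontinuous tangent. It needs no small slope, and no
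Muckenhoupt term is added to the norms. For $s=1$ it reduces the scalar
problem on the curve to \cite{LSSU,Lacey,Hytonen}.

Theorem~\ref{thm:change} is a comparison theorem, and both measures lie
on $f(F)$. It does not contain the testing theorem of \cite{LSSW}, where
one measure is arbitrary. Also, we prove the necessity of (1) only for
matrix weights. For maps of the whole space, scalar weights already
force rigidity.

\begin{theorem}\label{thm:rigid}
Let $n\geq2$ and $s>0$. A biLipschitz map $\Psi:\R^n\to\R^n$ satisfies
$\fN_s(\Psi_\#\sigma,\Psi_\#\omega)\leq C\,\fN_s(\sigma,\omega)$ for some
$C$ and all scalar measures $\sigma,\omega$ if and only if it is a
similarity.
\end{theorem}

\medskip
\noindent
\textit{Main points of the proof.}
We show that $|\varphi(m)|\leq3\sup|m|$ for every character $\varphi$ of
a suitable multiplier algebra. Write $m(x,y)=\langle\xi_x,\eta_y\rangle$
with bounded vectors. There are four steps.

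\smallskip
\noindent
\textit{1. Localizing the character.}
The indicator of a block diagonal set is an idempotent, so $\varphi$
assigns it the value $0$ or $1$. Among the sets with value $1$, we choose
one on whose blocks $\xi$ and $\eta$ have almost the least possible
variance. Inside a block, call a set of rows or columns small if its
variance is definitely lower. The character does not see block diagonal
sets with small sides. On the other hand, all sets which are not small
have nearly the same circumcenter.

\smallskip
\noindent
\textit{2. A covering lemma.}
We divide each side of each block into cells. No cell is small, but each
is a bounded union of small sets. The cells are built from balls and
annuli, and they satisfy a packing condition.

\smallskip
\noindent
\textit{3. Averaging over the cells.}
The circumcenters of the cells nearly coincide. Hence, up to an error of
small multiplier norm, $m$ is a function of $x$, plus a function of $y$,
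plus a double difference $\Delta$ taken over the cells.

\smallskip
\noindent
\textit{4. The double difference.}
The smoothness of $m$ makes $\Delta$ small in multiplier norm, except on
finitely many block diagonal sets with small sides. So
$\varphi(\Delta)$ is small.

\smallskip
The link between block diagonal sets and decrements in a factorization is
familiar from the study of idempotent Schur multipliers; see Goh and
Hatami \cite{GH}. The geometric arguments use the farthest-point ordering
of Gonzalez \cite{Gonzalez} and a decomposition into well-separated pairs
as in Callahan and Kosaraju \cite{CK}.

Section~\ref{sec:2} collects the elementary estimates. The covering lemma
is in Section~\ref{sec:3}, and the double difference is treated in
Section~\ref{sec:4}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:5}. The applications occupy Sections~\ref{sec:6}
and~\ref{sec:7}.

\section{Multiplier estimates}\label{sec:2}

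We use Grothendieck's description of Schur multipliers
\cite[Theorem~5.1]{Pisier}. For a function $m$ on $X\times Y$,
\[
 \|m\|_{\fM}=\min\Bigl\{\sup_x\|\xi_x\|\,\sup_y\|\eta_y\|:
 m(x,y)=\langle\xi_x,\eta_y\rangle\Bigr\}.
\]
This norm is the supremum of the norms of the restrictions to finite
rectangles. It is submultiplicative, it dominates $\sup|m|$, and it is
unchanged by conjugation and transposition. The following facts are
immediate from the formula.
\begin{enumerate}
\item[(M1)] If $m$ depends on one variable only, then
$\|m\|_\fM=\sup|m|$.
\item[(M2)] Replacing each row by a convex combination of rows does not
increase the norm.
\item[(M3)] Let $m=\sum_lm_l$, where $m_l$ is supported on
$X_l\times Y_l$. If the families $\{X_l\}$ and $\{Y_l\}$ each have
overlap at most $N$, then $\|m\|_\fM\leq N\sup_l\|m_l\|_\fM$.
\end{enumerate}
For (M3), take the orthogonal sum of the factorizations.

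A \emph{block set} is a union of rectangles $X_l\times Y_l$ in which the
$X_l$ are pairwise disjoint and the $Y_l$ are pairwise disjoint. We call
the rectangles its blocks, the $X_l$ its row sets, and the $Y_l$ its
column sets. By (M3), its indicator has norm at most $1$. Also by (M3), a
bounded change on the diagonal does not affect membership in $\fM(S)$.

\begin{lemma}\label{lem:algebra}
Sums, products and conjugates of standard symbols are standard, with
controlled constants. A bounded function on $\R^n\times\R^n$ which
satisfies \eqref{eq:HMS} off the diagonal is standard on every subset of
$\R^n$, with $\delta=1/2$.
\end{lemma}

\begin{proof}
For the first statement, use orthogonal sums, tensor products and
conjugates of the vectors in Definition~\ref{def:standard}, and
renormalize. For the second, let $\mathcal H$ be the Sobolev space of
order $[n/2]+1$ on the unit ball. If $|y-w|\geq2r$, the function
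$z\mapsto m(w+rz,y)$ has bounded norm in $\mathcal H$. Since $\mathcal H$
embeds in $C^{1/2}$, evaluation at $z$ is a bounded functional which
depends on $z$ in a $\frac12$-H\"older manner. This gives the required
representation. The transpose is handled in the same way.
\end{proof}

A rectangle $P\times Q\subset S\times S$ is \emph{separated} if there is
a ball $B(w,r)$, $r>0$, which contains one of the two sets, while the
other has distance at least $8r$ from $w$. Subrectangles of a separated
rectangle are separated.

\begin{lemma}\label{lem:local}
Let $m$ be an $(A,\delta)$-standard symbol on a finite $D$-doubling
space. Let $P\times Q$ be separated, and let $0<\theta\leq1/16$. For each
$y\in Q$, let $\lambda_y$ be a probability measure supported in
$B(y,\theta\dist(y,P))$. Then
\[
 h(x,y)=m(x,y)-\int m(x,y')\,d\lambda_y(y')
\]
has multiplier norm at most $C\theta^\kappa$ on $P\times Q$. Here $C$ and
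$\kappa>0$ depend only on $A,\delta,D$.
\end{lemma}

\begin{proof}
Apply Definition~\ref{def:standard} to the transpose and the ball
$B(y,|x-y|/2)$. This gives the pointwise bound
\begin{equation}\label{eq:pointwise}
 |h(x,y)|\leq C\theta^\delta.
\end{equation}

Suppose first that $Q\subset B(w,r)$. Increasing $r$, we may assume that
$\dist(w,P)=8r$. Then $\lambda_y$ is supported within $9\theta r$ of $y$,
and hence in $B(w,2r)$. The representation of the transpose on $B(w,2r)$
gives
$h(x,y)=\langle u_y-\int u\,d\lambda_y,v_x\rangle$. The first vector has
norm at most $C\theta^\delta$.

Suppose next that $P\subset B(w,r)$. The measures $\lambda_y$ are
supported at distance at least $2r$ from $w$. Thus
$h(x,y)=\langle u_x,v_y-\int v\,d\lambda_y\rangle$. Let $0<t<1$, take a
maximal $tr$-separated subset of $P$, and let $\bar x$ be a point of it
nearest to $x$. Then $h(x,y)-h(\bar x,y)$ has norm at most $2At^\delta$.
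The function $h(\bar x,y)$ has at most $(2/t)^D$ different rows. By (M1)
and \eqref{eq:pointwise}, its norm is at most $Ct^{-D}\theta^\delta$.
Choose $t=\theta^{\delta/(D+\delta)}$.
\end{proof}

The last lemma records a classical property of circumcenters. Let $\xi$
be a map from a finite set into a Hilbert space. For a nonempty subset
$E$, put
\[
 V_\xi(E)=\max_\lambda\int\Bigl\|\xi-\int\xi\,d\lambda\Bigr\|^2d\lambda,
\]
where $\lambda$ runs over the probability measures on $E$. Fix a
maximizer $\lambda_E$, and let $c_E=\int\xi\,d\lambda_E$. The set function
$V_\xi$ is increasing and vanishes on singletons.

\begin{lemma}\label{lem:center}
If $x\in E\subset X$, then
\[
 \|\xi_x-c_E\|^2\leq V_\xi(E),\qquad
 \|c_E-c_X\|^2\leq V_\xi(X)-V_\xi(E).
\]
\end{lemma}

\begin{proof}
The variance for $(1-t)\lambda_E+t\delta_x$ equals
$(1-t)V_\xi(E)+t(1-t)\|\xi_x-c_E\|^2$. It is at most $V_\xi(E)$, and
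letting $t\downarrow0$ gives the first inequality. Apply that inequality
to $X$ and integrate:
\[
 V_\xi(E)+\|c_E-c_X\|^2=\int\|\xi-c_X\|^2\,d\lambda_E\leq V_\xi(X).
 \qedhere
\]
\end{proof}

\section{A covering lemma}\label{sec:3}

In this section $S$ is a finite $D$-doubling space, and all constants
depend only on $D$. Let $X\subset S$. A \emph{notion of smallness} on $X$
is a family of subsets, called small, which is closed under taking
subsets, contains every singleton, and does not contain $X$.

\begin{lemma}\label{lem:cover}
Given a notion of smallness on $X$, there is a partition of $X$ into
cells $E$, together with sets $U_E\subset S$, with the following
properties.
\begin{enumerate}
\item No cell is small, and each cell is a union of at most $C$ small
sets.
\item A ball of radius $t>0$ meets at most $C$ cells of diameter at least
$t$.
\item The sets $U_E$ have overlap at most $C$. Each product
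$E\times(S\setminus U_E)$ is a disjoint union of at most $C$ separated
rectangles.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the centers.}
For $x\in X$, let $r(x)$ be the least radius for which $X\cap B(x,r(x))$
is not small. Then $0<r(x)\leq\diam X$, and $r$ is $1$-Lipschitz. By
doubling,
\begin{equation}\label{eq:tame}
 \text{if $r\gtrsim\diam P$ on $P\subset X$, then $P$ is a union of $C$
 small sets.}
\end{equation}
Run through $X$ in order of increasing $r$. Retain $x$ if its distance
from every point already retained exceeds $16r(x)$. The set $Z$ of
retained points satisfies
\begin{equation}\label{eq:Z}
 |z-z'|>16\max\{r(z),r(z')\}\quad(z\neq z'\in Z),\qquad
 \dist(x,Z)\leq16r(x)\quad(x\in X).
\end{equation}

Enumerate $Z$ so that each $z_i$ is a point farthest from
$\{z_1,\ldots,z_{i-1}\}$. Let $\rho_i$ be its distance from that set, and
put $\rho_1=16\diam X$. The numbers $\rho_i$ are nonincreasing, and
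$\rho_i\geq16r(z_i)$. For $0<t\leq\rho_1$, the set
$Z_t=\{z_j:\rho_j\geq t\}$ is $t$-separated, and every point of $Z$ has
distance less than $t$ from it. In particular, for all $y\in S$ and
$t>0$,
\begin{equation}\label{eq:count}
 \#\{i:\rho_i\gtrsim t,\ |z_i-y|\lesssim t\}\leq C.
\end{equation}

\medskip
\noindent\emph{Step 2: cores, tubes and the remaining sets.}
The cores $H_i=X\cap B(z_i,r(z_i))$ are disjoint. Assign every other
point $x\in X$ to the largest index $i$ with $|x-z_i|\leq54\rho_i$. Let
$G_i$ be the set of points assigned to $i$. For
$w\in\{z_1,\ldots,z_i\}$, put
\[
 T_{i,w}=G_i\cap B(w,\rho_i/80),\qquad
 W_i=G_i\setminus\bigcup_wT_{i,w}.
\]
The nonempty sets $T_{i,w}$ are called tubes. They are disjoint. For a
tube we have $|w-z_i|\leq55\rho_i$, so each index $i$ has at most $C$
tubes.

We claim that
\begin{equation}\label{eq:W}
 \dist(x,Z)\geq\rho_i/160,\qquad x\in W_i.
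\end{equation}
Otherwise, with $t=\rho_i/160$, there is $z_j\in Z_t$ such that
$|x-z_j|<2t\leq2\rho_j$. Since $x\in W_i$, we have $j>i$. This
contradicts the choice of the largest index.

For a tube, let $t_{i,w}=\max\{|z-w|:z\in Z\cap B(w,\rho_i/3)\}$. We claim
that
\begin{equation}\label{eq:tube}
 |x-w|>16t_{i,w},\qquad \dist(x,Z)\geq|x-w|/2,\qquad x\in T_{i,w}.
\end{equation}
Write $t=t_{i,w}$. If $t=0$, the first inequality holds because $w$
belongs to a core. If $t>0$, take $z\in Z$ with $|z-w|=t$, and
$z_j\in Z_{t/3}$ with $|z_j-z|<t/3$. Then $0<|z_j-w|<4t/3<\rho_i$. The
points $z_1,\ldots,z_i$ are $\rho_i$-separated, so $j>i$. Hence
$|x-z_j|>54\rho_j\geq18t$, which gives the first inequality. The second
follows, since a point of $Z$ is either within $t$ of $w$ or farther than
$\rho_i/3$ from $w$.

\medskip
\noindent\emph{Step 3: overlap of the tubes.}
For a tube, put
\[
 T^*_{i,w}=\{y\in S:2t_{i,w}<|y-w|<\rho_i/10\}\supset T_{i,w}.
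\]
Let $B$ be a ball of radius $t\geq0$. We claim that
\begin{equation}\label{eq:overlap}
 \text{$B$ meets at most $C$ of the sets $T^*_{i,w}$ with
 $\rho_i\geq5t$.}
\end{equation}
Let $(i,w)$ be such a pair with the least $i$, and let $(j,w')$ be
another. Suppose that $\rho_j\leq\rho_i/1000$. Then $j\geq2$, so some
$z\in Z$ satisfies $|z-z_j|=\rho_j$. Every point of $B$ is within
$2t+\rho_j/10\leq\rho_j/2$ of $w'$. Hence $w'$, $z_j$ and $z$ all lie
within $\rho_i/10+57\rho_j<\rho_i/3$ of $w$. It follows that
\[
 t_{i,w}\geq\max\{|w-w'|,\ \rho_j/2\}.
\]
So $B\subset B(w,2t_{i,w})$, which is impossible because $B$ meets
$T^*_{i,w}$. Therefore $\rho_j>\rho_i/1000$. Since
$|z_j-w|\leq C\rho_i$, the claim follows from \eqref{eq:count}.

\medskip
\noindent\emph{Step 4: the cells.}
Cut each tube $T_{i,w}$ into the shells $2^{l-1}<|x-w|\leq2^l$. Starting
from the inside, collect consecutive shells into a group until their
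union is no longer small, and then begin a new group. Each completed
group is a cell. At most one group in the tube remains incomplete, and it
is small. The other cells are
\[
 E_i=H_i\cup W_i\cup(\text{the incomplete groups of the tubes with index
 $i$}).
\]
These cells partition $X$, and none of them is small.

Each $W_i$ and each shell is a union of $C$ small sets, by
\eqref{eq:tame}, \eqref{eq:Z}, \eqref{eq:W} and \eqref{eq:tube}. For
$x\in H_i$ we have $\dist(x,Z)=|x-z_i|$, and so
\[
 r(x)\geq\max\{|x-z_i|/16,\ r(z_i)-|x-z_i|\}\geq r(z_i)/17.
\]
Thus \eqref{eq:tame} applies to the cores too. A completed group is the
union of a small set and one shell. This proves (1).

For (3), split $W_i$ into at most $C$ sets, each contained in a ball of
radius $\rho_i/3000$ centered in $W_i$. Every cell is now a disjoint
union of at most $C$ parts. We attach a set to each part as follows.
\begin{itemize}
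\item To $H_i$ we attach $B(z_i,8r(z_i))$. These balls are disjoint by
\eqref{eq:Z}.
\item To a part of $W_i$ we attach the eightfold dilate of its ball. A
point $y$ of the dilate satisfies
$\rho_i/320\leq\dist(y,Z)\leq|y-z_i|\leq55\rho_i$. By \eqref{eq:count},
these sets have bounded overlap.
\item To a group in $T_{i,w}$ we attach $\{a/8<|y-w|<8b\}$, where $a$ and
$b$ are the least and greatest values of $|x-w|$ on the group. Within one
tube these sets have bounded overlap, and they lie in $T^*_{i,w}$. By
\eqref{eq:overlap} with $t=0$, their total overlap is bounded.
\end{itemize}
The product of a part with the complement of its attached set consists of
at most two separated rectangles. Let $U_E$ be the union of the sets
attached to the parts of $E$. This proves (3).

For (2), let $B=B(y,t)$. A cell which comes from the index $i$ lies in
$B(z_i,54\rho_i)$. If its diameter is at least $t$, then
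$\rho_i\geq t/108$. By \eqref{eq:count}, at most $C$ indices with
$t/108\leq\rho_i\leq1000t$ give cells which meet $B$. Now let
$\rho_i>1000t$. If $B$ meets $W_i$, then $\dist(y,Z)\approx\rho_i$ and
$|y-z_i|\lesssim\rho_i$. If $B$ meets $H_i$, then
$|y-z_i|\leq2\max\{t,r(z_i)\}$. By \eqref{eq:count} and \eqref{eq:Z},
each of these occurs for at most $C$ indices. The tubes are covered by
\eqref{eq:overlap}. So at most $C$ indices, and hence at most $C$ tubes,
are involved.

Consider finally the groups in one tube $T_{i,w}$. If $|y-w|\geq2t$, then
$B$ meets at most three shells. If $|y-w|<2t$, then a group of diameter
at least $t$ which meets $B$ has $a\leq3t$ and $b\geq t/2$. Different
groups occupy disjoint ranges of shells, so there are at most $C$ such
groups. This proves (2).
\end{proof}

\section{The double difference}\label{sec:4}

Let $m$ be an $(A,\delta)$-standard symbol on a finite $D$-doubling space
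$S$. Let $X,Y\subset S$, each with its own notion of smallness. Apply
Lemma~\ref{lem:cover} to both. We denote cells of $X$ by $E$ and cells of
$Y$ by $E'$. Let $\lambda_E$ and $\lambda_{E'}$ be arbitrary probability
measures on these cells. For $x\in E$ and $y\in E'$, put
\begin{equation}\label{eq:Delta}
 \Delta(x,y)=\iint\bigl[m(x,y)-m(x',y)-m(x,y')+m(x',y')\bigr]\,
 d\lambda_E(x')\,d\lambda_{E'}(y').
\end{equation}
A block set in $X\times Y$ is \emph{thin} if all its row sets are small,
or if all its column sets are small.

\begin{proposition}\label{prop:double}
For every $\varepsilon>0$ there is $N=N(\varepsilon,A,\delta,D)$ with the
following property. There is a set $G\subset X\times Y$ such that
$\|\one_G\Delta\|_\fM\leq\varepsilon$, and such that
$(X\times Y)\setminus G$ is covered by $N$ thin block sets.
\end{proposition}

\begin{proof}
A cell has at least two points. Let $\ell(E)$ be its diameter, rounded up
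to an integer power of $2$. For $y\in E'$, write $\ell(y)=\ell(E')$. We
treat the pairs $(x,y)$ with $x\in E$ and $\ell(y)\leq\ell(E)$. The pairs
with $\ell(E)<\ell(y)$ are treated in the same way, with the two
variables exchanged.

Put $h(x,y)=m(x,y)-\int m(x,y')\,d\lambda_{E'}(y')$ for $y\in E'$. Then
\[
 \Delta(x,y)=h(x,y)-\int h(x',y)\,d\lambda_E(x'),\qquad x\in E.
\]
By (M2), if $P$ is a union of cells and $Q\subset Y$, then
\begin{equation}\label{eq:Delta-h}
 \|\one_{P\times Q}\Delta\|_\fM\leq2\|\one_{P\times Q}h\|_\fM.
\end{equation}

For each $\rho\in2^{\mathbb Z}$, let $\pi_\rho$ be a nearest-point map
onto a maximal $\rho$-separated subset of $S$. For $x\neq y$, let
$\rho(x,y)$ be the largest $\rho$ such that
\begin{equation}\label{eq:net}
 |\pi_\rho x-\pi_\rho y|>100\rho,
\end{equation}
and put $\rho(x,x)=0$. If \eqref{eq:net} holds for $\rho$, it holds for
$\rho/2$. If it fails for $\rho$, then $|x-y|\leq102\rho$. Hence the set
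$\{\rho(x,y)=\rho\}$ is a disjoint union of rectangles $P_0\times Q_0$,
whose sides are fibers of the map $(\pi_\rho,\pi_{2\rho})$. By doubling,
each fiber is a side of at most $C$ of these rectangles.

Mark a point $x_E$ in each cell of $X$, and fix a large integer
$b_0\geq4$. We sort the pairs $(E,y)$ with $\ell(y)\leq\ell(E)$ into
three classes.

\medskip
\noindent\emph{Class 1: $\rho(x_E,y)\geq\ell(E)$ and
$\rho(x_E,y)\geq2^{b_0}\ell(y)$.}
Write $\rho=\rho(x_E,y)=2^a\ell(E)=2^b\ell(y)$, so that $0\leq a\leq b$
and $b\geq b_0$. Fix $a$ and $b$. The corresponding part of $X\times Y$
is the disjoint union, over all $\rho$ and all rectangles
$P_0\times Q_0$ above, of the rectangles $P\times Q$ with
\[
 P=\bigcup\{E:x_E\in P_0,\ \ell(E)=2^{-a}\rho\},\qquad
 Q=\{y\in Y\cap Q_0:\ell(y)=2^{-b}\rho\}.
\]
Each $x$ and each $y$ determines $\rho$. So the sets $P$ have bounded
overlap, and so do the sets $Q$. If $w$ is the value of $\pi_\rho$ on
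$P_0$, then $P\subset B(w,2\rho)$ and $\dist(w,Q)>99\rho$.
Lemma~\ref{lem:local} applies with $\theta=2^{-b}$. By
\eqref{eq:Delta-h} and (M3), this part of $\Delta$ has norm at most
$C2^{-\kappa b}$.

\medskip
\noindent\emph{Class 2: $\rho(x_E,y)<\ell(E)$, $y\notin U_E$, and
$\dist(y,E)\geq2^{b_0}\ell(y)$.}
For $b\geq b_0$, let $Q_{E,b}$ be the set of $y$ for which $(E,y)$ is in
this class and
\[
 2^b\ell(y)\leq\dist(y,E)<2^{b+1}\ell(y).
\]
For such $y$ we have $2^b\ell(y)\leq|x_E-y|\leq102\ell(E)$. By
Lemma~\ref{lem:cover}(2) and doubling, the sets $Q_{E,b}$ with a fixed
$b$ have bounded overlap. By Lemma~\ref{lem:cover}(3),
$E\times Q_{E,b}$ is a disjoint union of at most $C$ separated
rectangles. Lemma~\ref{lem:local} applies to each of them with
$\theta=2^{-b}$. By \eqref{eq:Delta-h} and (M3), the restriction of
$\Delta$ to $\bigcup_EE\times Q_{E,b}$ has norm at most $C2^{-\kappa b}$.

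\medskip
We put $E\times\{y\}$ into $G$ for all pairs in Classes 1 and 2. Their
total contribution is at most $C\sum_{b\geq b_0}(b+1)2^{-\kappa b}$.
Choose $b_0$ so that this is at most $\varepsilon/2$.

\medskip
\noindent\emph{Class 3: all remaining pairs.}
Here either $y\in U_E$, or $\dist(y,E)\leq204\cdot2^{b_0}\ell(y)$. Recall
that $\ell(E)\geq\ell(y)$. By Lemma~\ref{lem:cover}(2) and (3), each $y$
is paired in this class with at most $C(b_0)$ cells. List them as
$E_1(y),E_2(y),\ldots$. For each $l$, the set
$\{(x,y):x\in E_l(y)\}$ is a block set whose row sets are cells. By
Lemma~\ref{lem:cover}(1), it is a union of $C$ block sets whose row sets
are small.
\end{proof}

\section{Proof of the main theorem}\label{sec:5}

Let $(S_\nu)$ be a family of finite $D$-doubling spaces. Let $\cA$ be the
algebra of all families $g=(g_\nu)$, $g_\nu\in\fM(S_\nu)$, with
$\|g\|=\sup_\nu\|g_\nu\|_\fM<\infty$. This is a commutative unital Banach
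algebra. We regard its elements as functions on the disjoint union of the
squares $S_\nu\times S_\nu$, and write $\|g\|_\infty$ for the supremum
norm.

\begin{proposition}\label{prop:radius}
Let $m=(m_\nu)\in\cA$, where every $m_\nu$ is $(A,\delta)$-standard. Then
the spectral radius of $m$ in $\cA$ is $\|m\|_\infty$.
\end{proposition}

\begin{proof}
We prove that
\begin{equation}\label{eq:three}
 |\varphi(m)|\leq3\|m\|_\infty
\end{equation}
for every character $\varphi$ of $\cA$. By Lemma~\ref{lem:algebra}, this
can then be applied to every power $m^p$, and the factor $3$ disappears
as $p\to\infty$. The reverse bound for the spectral radius is clear,
since point evaluations are characters.

We may assume that $\|m\|\leq1$. Write
$m(x,y)=\langle\xi_x,\eta_y\rangle$ on each square, with vectors of norm
at most $1$. Fix $\varepsilon>0$.

\medskip
\noindent\emph{Step 1: an almost minimal block set.}
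A block set $\cB$ now means a choice of a block set in each square. Its
indicator is an idempotent of $\cA$, so $\varphi(\one_\cB)\in\{0,1\}$. By
(M3), the norm of a function supported on $\cB$ is the supremum of its
norms on the blocks. Put
\[
 V(\cB)=\sup V_\xi(X),\qquad V'(\cB)=\sup V_\eta(Y),
\]
where $X\times Y$ runs over the nonempty blocks of $\cB$. Let $v$ be the
infimum of $V+V'$ over the block sets with $\varphi(\one_\cB)=1$. The
union of all the squares is one such set. Fix $\cB$ with
\[
 \varphi(\one_\cB)=1,\qquad V(\cB)+V'(\cB)<v+\varepsilon^2.
\]
Then $\varphi(m)=\varphi(\one_\cB m)$. We write $c_E$ for the centers of
Lemma~\ref{lem:center} formed with $\xi$, and $c'_{E'}$ for those formed
with $\eta$.

Suppose that $V(\cB)\leq\varepsilon^2$. On a block $X\times Y$,
\[
 m(x,y)=\langle c_X,\eta_y\rangle+\langle\xi_x-c_X,\eta_y\rangle.
\]
The first term depends only on $y$ and is an average of values of $m$.
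The second has norm at most $\varepsilon$, by Lemma~\ref{lem:center}.
Hence $|\varphi(m)|\leq\|m\|_\infty+\varepsilon$. The same holds if
$V'(\cB)\leq\varepsilon^2$. From now on, both quantities exceed
$\varepsilon^2$.

\medskip
\noindent\emph{Step 2: small sets.}
Let $X\times Y$ be a block of $\cB$. Call $E\subset X$ small if it is
empty or $V_\xi(E)\leq V(\cB)-\varepsilon^2$. Define small subsets of $Y$
in the same way, using $V_\eta$ and $V'(\cB)$. Singletons are small, and
subsets of small sets are small.

Let $\cB_1$ be a block set, each of whose blocks lies in a block of
$\cB$. Suppose that all its row sets are small, or that all its column
sets are small. If $\cB_1$ is nonempty, then $V(\cB_1)+V'(\cB_1)<v$. In
any case,
\begin{equation}\label{eq:null}
 \varphi(\one_{\cB_1})=0.
\end{equation}
If $g\in\cA$ is supported in a finite union of such sets $\cB_l$, then
$g\prod_l(1-\one_{\cB_l})=0$, and therefore $\varphi(g)=0$.

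In particular, let $\cB_0$ consist of the blocks $X\times Y$ of $\cB$ for
which neither $X$ nor $Y$ is small. Then
$\varphi(m)=\varphi(\one_{\cB_0}m)$.

\medskip
\noindent\emph{Step 3: the decomposition on one block.}
Let $X\times Y$ be a block of $\cB_0$. We have notions of smallness on
$X$ and $Y$. Form the cells of Lemma~\ref{lem:cover}, and define $\Delta$
by \eqref{eq:Delta}, using the variance-maximizing measures. Then
\[
 \Delta(x,y)=\langle\xi_x-c_E,\ \eta_y-c'_{E'}\rangle,
 \qquad x\in E,\ y\in E',
\]
and $\|\Delta\|_\fM\leq1$ by Lemma~\ref{lem:center}. Since no cell is
small, the same lemma gives
\[
 \|c_E-c_X\|\leq\varepsilon,\qquad\|c'_{E'}-c'_Y\|\leq\varepsilon.
\]
For $x\in E$ and $y\in E'$, we have the identity
\begin{align*}
 m(x,y)
 &=\langle\xi_x,c'_Y\rangle+\langle c_X,\eta_y\rangle
   -\langle c_X,c'_Y\rangle\\
 &\quad+\langle c_E-c_X,\ \eta_y-c'_Y\rangle
   +\langle\xi_x-c_E,\ c'_{E'}-c'_Y\rangle+\Delta(x,y).
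\end{align*}
Each term in the first line depends on at most one variable and is an
average of values of $m$. By (M1), it has norm at most $\|m\|_\infty$.
The next two terms each have norm at most $\varepsilon$. Combining the
blocks, we obtain an element $\Delta\in\cA$, supported on $\cB_0$, with
\begin{equation}\label{eq:main-split}
 \|\one_{\cB_0}m-\Delta\|\leq3\|m\|_\infty+2\varepsilon.
\end{equation}

\medskip
\noindent\emph{Step 4: the value of the character on $\Delta$.}
Apply Proposition~\ref{prop:double} in every block of $\cB_0$, and let
$G$ be the union of the resulting sets. Then
$\|\one_G\Delta\|\leq\varepsilon$. The number $N$ is the same for all
blocks. So the thin sets from the different blocks can be assembled into
$N$ block sets with small row sets and $N$ block sets with small column
sets. Their union contains the support of $\Delta-\one_G\Delta\in\cA$. By
Step~2, $\varphi(\Delta-\one_G\Delta)=0$. Hence
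$|\varphi(\Delta)|\leq\varepsilon$.

With \eqref{eq:main-split}, this gives
$|\varphi(m)|\leq3\|m\|_\infty+3\varepsilon$. Since $\varepsilon$ is
arbitrary, \eqref{eq:three} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(S_\nu)$ be the family of all finite subsets of $S$. Restriction
embeds $\fM(S)$ isometrically in $\cA$, and it preserves the constants
$D$, $A$ and $\delta$. Proposition~\ref{prop:radius} gives (1).

For (2), let $(S_\nu,m_\nu)$ be any family of finite $D$-doubling spaces
and $(A,\delta)$-standard symbols such that $|m_\nu|\geq c$ and
$\|m_\nu\|_\fM\leq M$. The element $g=1-|m|^2/M^2$ of $\cA$ consists of
standard symbols with common constants, and $0\leq g\leq1-c^2/M^2$. By
Proposition~\ref{prop:radius}, the series
\[
 \frac1m=\frac{\overline m}{M^2}\sum_{p\geq0}g^p
\]
converges in $\cA$. Thus $\sup_\nu\|1/m_\nu\|_\fM<\infty$ for every such
family. It follows that there is a bound, depending only on
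$D,A,\delta,c,M$, for all finite spaces. Taking the supremum over the
finite subsets of $S$ proves (2).

For (3), pass to real and imaginary parts, so that the $m_j$ are real.
Let $\mathcal K\subset\R^k$ be the closure of their joint range. Let
$\varphi$ be a character of $\fM(S)$, and put $\zeta_j=\varphi(m_j)$. The
standard symbol
\[
 \sum_j(m_j-\zeta_j)(m_j-\overline{\zeta_j})=\sum_j|m_j-\zeta_j|^2
\]
is annihilated by $\varphi$, so it is not invertible. By (2), it is not
bounded away from zero. Hence $\zeta\in\mathcal K$, and the joint
spectrum of the $m_j$ is $\mathcal K$. The function $\Phi$ extends
holomorphically to a neighbourhood of $\mathcal K$ in $\C^k$. The
Shilov--Arens--Calder\'on theorem \cite[Chapter~III]{Gamelin} gives
$g\in\fM(S)$ such that
$\varphi(g)=\Phi(\varphi(m_1),\ldots,\varphi(m_k))$ for all characters
$\varphi$. Taking point evaluations shows that $g=\Phi(m_1,\ldots,m_k)$.
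\end{proof}

\section{Inverse functions and changes of variables}\label{sec:6}

Let $F\subset\C$ be closed, and let $f:F\to\C^k$ satisfy
\[
 c|x-y|\leq|f(x)-f(y)|\leq\Lambda|x-y|.
\]
Put $L(x,y)=(f(x)-f(y))/(x-y)$ for $x\neq y$, and $L(x,x)=ce_1$. Then
$c\leq|L|\leq\Lambda$.

Although $f$ is only Lipschitz, $L$ is a standard symbol in a suitable
metric. Identify $F$ with the graph
$S=\{(x,f(x)):x\in F\}\subset\C\times\C^k$. There is a smooth function on
$(\C\times\C^k)\setminus\{0\}$, homogeneous of degree $0$, which equals
$w/z$ on the cone $\{(z,w):|w|\leq\Lambda|z|\}$. Off the diagonal, $L$ is
this function evaluated at the difference of two points of $S$. By
Lemma~\ref{lem:algebra}, the components of $L$ are standard on $S$, with
constants depending only on $\Lambda$ and $k$. The same argument applies
to $\Phi(L)$, for any $\Phi$ which is smooth on $\C^k\setminus\{0\}$.

We use two facts from \cite[Sections~3.1 and 3.3]{AP}. A continuous
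function on $F$ is commutator Lipschitz if and only if its divided
difference, taken to be zero on the diagonal, lies in $\fM(F)$; the two
norms are comparable. For $F\subset\R$, the commutator Lipschitz and
operator Lipschitz classes coincide.

\subsection{Operator inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Here $k=1$ and $L\in\fM(S)$. Theorem~\ref{thm:main}(2) gives
$1/L\in\fM(S)$, with a bound depending only on $c$ and $\|L\|_\fM$. The
set $f(F)$ is closed. For $x\neq y$, the divided difference of $f^{-1}$
at $(f(x),f(y))$ is $1/L(x,y)$. So $f^{-1}$ is commutator Lipschitz. For
the last statement, apply the operator Lipschitz inequality for $f^{-1}$
to $f(H_1)$ and $f(H_2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Fuglede}]
The map $f(t)=t+i\psi(t)$ is biLipschitz from $F$ onto the graph
$\Gamma$. Its inverse is $(z+\bar z)/2$. Hence $\Gamma$ is a Fuglede set
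if and only if $f^{-1}$ is commutator Lipschitz. By
Theorem~\ref{thm:inverse}, applied to $f$ and to $f^{-1}$, this holds if
and only if $f$ is commutator Lipschitz. That is equivalent to the
operator Lipschitz property of $\psi$.

Next let $F$ be a Fuglede set, and let $f$ be biLipschitz and commutator
Lipschitz on it. For $x\neq y$,
\[
 \frac{\overline{f(x)}-\overline{f(y)}}{f(x)-f(y)}
 =\overline{L(x,y)}\cdot\frac1{L(x,y)}\cdot\frac{\bar x-\bar y}{x-y}.
\]
All three factors are Schur multipliers, so $f(F)$ is a Fuglede set. A
real-affine map is a linear combination of $1$, $z$ and $\bar z$, and is
therefore commutator Lipschitz on $F$.
\end{proof}

\subsection{Two-weight norms}

We need two observations. First, a continuous function $m\in\fM(F)$ acts
on locally square integrable kernels between weighted vector-valued $L^2$
spaces, with norm at most $\|m\|_\fM$. If $m$ is constant on the
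rectangles of a finite Borel partition, this follows from a factorization
of $m$ and the Cauchy--Schwarz inequality. In general, restrict to
compact sets and approximate $m$ uniformly by freezing it on fine
partitions.

Second, as observed by Liaw and Treil \cite{LT}, smooth truncations are
Schur multipliers. Indeed, Fourier inversion gives
\begin{equation}\label{eq:truncation}
 \|\tau_{\varepsilon,R}(g(x)-g(y))\|_\fM\leq C_\chi
\end{equation}
for any map $g$ into a fixed Euclidean space. In particular, for weights
with disjoint finite supports, $\fN_s$ is comparable to the norm of the
untruncated kernel.

\begin{proof}[Proof of Theorem~\ref{thm:change}]
Consider the column $M_s=L|L|^{-s-1}$ and the row $M'_s=L^*|L|^{s-1}$.
For $x\neq y$,
\begin{equation}\label{eq:both}
 K_s(f(x)-f(y))=M_s(x,y)K_s(x-y),\qquad
 K_s(x-y)=M'_s(x,y)K_s(f(x)-f(y)).
\end{equation}

Assume (1). By Theorem~\ref{thm:main}(3), the components of $M_s$ and
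$M'_s$ are Schur multipliers. Given $\varepsilon<R$, choose
$\varepsilon'<R'$ so that $\tau_{\varepsilon',R'}(x-y)=1$ whenever
$\tau_{\varepsilon,R}(f(x)-f(y))\neq0$. Then
\[
 (\tau_{\varepsilon,R}K_s)(f(x)-f(y))
 =\bigl[\tau_{\varepsilon,R}(f(x)-f(y))M_s(x,y)\bigr]\,
 (\tau_{\varepsilon',R'}K_s)(x-y).
\]
The bracket is continuous. By \eqref{eq:truncation}, its multiplier norm
is bounded independently of $\varepsilon$ and $R$. Hence
$\fN_s(f_\#\Sigma,f_\#\Omega)\leq C\,\fN_s(\Sigma,\Omega)$. The second
identity in \eqref{eq:both} gives the reverse inequality in the same way.
This proves (3), and (3) implies (2).

Assume (2). Let $X,Y\subset F$ be disjoint finite sets, and let $\omega$
and $\sigma$ be their counting measures. Let $(t_{xy})$ be any matrix on
$X\times Y$. For $d$ large, there are $a_x,b_y\in\C^d$ with
$a_x^*b_y=t_{xy}/K_s(x-y)$. Put $U(x)=e_1a_x^*$ and $V(y)=b_ye_1^*$. Then
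(2) and \eqref{eq:truncation} give
\[
 \|(M_{s,j}(x,y)\,t_{xy})\|\leq C\|(t_{xy})\|,\qquad1\leq j\leq k.
\]
Thus $M_{s,j}$ has uniformly bounded multiplier norm on all such
rectangles. If $X$ is a uniformly random subset of a finite set and $Y$
is its complement, then
$\one_{\{x\neq y\}}=4\,\mathbb E\,\one_X(x)\one_Y(y)$. Averaging shows
that $M_{s,j}\in\fM(S)$. These functions are standard symbols, $|M_s|$ is
bounded away from zero, and
\[
 L=M_s|M_s|^{-(s+1)/s}.
\]
By Theorem~\ref{thm:main}(3), the components of $L$ are Schur
multipliers. This is (1).
\end{proof}

\begin{remark}
Let $\Psi$ be a biLipschitz embedding of a closed set $F\subset\R^n$ in
$\R^n$, and put $\lambda(x,y)=|\Psi(x)-\Psi(y)|/|x-y|$. The conformal
Riesz kernel of \cite{SSU,LSSW} is, up to a constant,
$\lambda^{-s-1}K_s(x-y)$. Every power of $\lambda$ is a standard symbol
on the graph of $\Psi$. By Theorem~\ref{thm:main}, if one nonzero real
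power of $\lambda$ is a Schur multiplier, then all of them are. In that
case the conformal and ordinary Riesz kernels have comparable two-weight
norms on $F$, for every $s$ and all weights.
\end{remark}

\section{Rigidity in the whole space}\label{sec:7}

The construction below is modeled on the example in \cite{LSU}, where
point masses are placed at zeros of the Hilbert transform of a Cantor
measure.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For a similarity, the inequality follows from the covariance of $K_s$.
Conversely, suppose that the inequality holds. Let $x_0$ be a point of
differentiability of $\Psi$, and put $J=D\Psi(x_0)$. This matrix is
invertible. For measures with disjoint finite supports, let $T_J$ be the
operator from $L^2(\sigma)$ to $L^2(\omega;\C^n)$ with kernel
$K_s(J(y-x))$. Apply the hypothesis to the images of the measures under
$x\mapsto x_0+tx$, and let $t\downarrow0$. By homogeneity and
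\eqref{eq:truncation},
\begin{equation}\label{eq:linear}
 \|T_J\|\leq C\|T_I\|,
\end{equation}
where $C$ does not depend on the measures.

Suppose that $J$ is not a multiple of an orthogonal matrix. There are
orthonormal vectors $e_1,e_2$ with $Je_1\perp Je_2$ and
$|Je_1|\neq|Je_2|$. Put $p_1=e_1$ and
$p_{2},p_3=-\frac12e_1\pm\frac{\sqrt3}2e_2$. Then
\[
 \sum_{i=1}^3K_s(p_i)=0,\qquad
 q:=\sum_{i=1}^3K_s(Jp_i)
 =\bigl(|Jp_1|^{-s-1}-|Jp_2|^{-s-1}\bigr)Je_1\neq0.
\]
Fix an integer $N$, and let $\theta>0$ be small. For a word $v$ in the
letters $1,2,3$, put $x_v=\sum_{j=1}^{|v|}\theta^{j-1}p_{v_j}$. Define
\[
 \sigma=3^{-N}\sum_{|v|=N}\delta_{x_v},\qquad
 \omega=\sum_{|v|<N}3^{|v|}\theta^{2s|v|}\delta_{x_v}.
\]
Let $|u|=N$ and $|v|<N$. If $u$ begins with $vi$, then
$x_u-x_v=\theta^{|v|}(p_i+O(\theta))$. If $u$ does not begin with $v$,
then $|x_u-x_v|\gtrsim\theta^{|v|-1}$.

Identify $g\in L^2(\sigma)$ with a function on the words of length $N$.
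Let $g_v$ be its mean over the words which begin with $v$. As
$\theta\downarrow0$,
\[
 \|T_Jg\|_{L^2(\omega)}^2\longrightarrow
 \sum_{|v|<N}3^{-|v|-2}\Bigl|\sum_{i=1}^3K_s(Jp_i)\,g_{vi}\Bigr|^2,
\]
uniformly for $\|g\|_{L^2(\sigma)}\leq1$. For $g=1$, the limit is
$N|q|^2/9$. If $J$ is replaced by $I$, we may replace $g_{vi}$ by
$g_{vi}-g_v$. The limit is then at most
\[
 \sum_{|v|<N}\sum_{i=1}^33^{-|v|-1}|g_{vi}-g_v|^2
 \leq\|g\|_{L^2(\sigma)}^2,
\]
by the orthogonality of martingale differences. For large $N$, this
contradicts \eqref{eq:linear}.

By Rademacher's theorem, $D\Psi$ is therefore conformal almost
everywhere. So $\Psi$ is a $1$-quasiconformal homeomorphism of $\R^n$,
possibly reversing orientation. Such a map is a M\"obius transformation.
For $n=2$ this follows from Weyl's lemma, and for $n\geq3$ it is the
Liouville theorem of Gehring and Reshetnyak \cite{Gehring,Reshetnyak}.
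Since $\Psi$ fixes $\infty$, it is a similarity.
\end{proof}

\end{document}
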